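\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{pf}{\begin{proof}}{\end{proof}}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Homometric Multisets and Smyth's Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent We determine the exponent of growth of the number of ways in which $n$ points on a line, not necessarily distinct, can have the same pairwise distances. The largest such number is $n^{\gamma+o(1)}$, where $\gamma=\log 2/\log\theta=2.4649\ldots$ and $\theta$ is the real root of $x^3=x+1$. This closes the gap left for multisets by Lemke, Skiena and Smith in \cite{lss}, where the lower bound has exponent $0.8107\ldots$. The construction is a higher-order form of Craven's enveloping partition. Its first-order form also answers a question of Craven on the unipotent character degrees of general linear groups.

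\section{Introduction}

Two finite multisets of real numbers are \emph{homometric} if they have the same multiset of differences, and \emph{congruent} if a translation or a reflection carries one to the other. Our main purpose is to prove the following theorem.

\begin{thm}\label{main1} Let $H^*(n)$ be the largest number of pairwise homometric, pairwise non-congruent multisets of $n$ real numbers. Let $\theta=1.3247\ldots$ be the real root of $x^3=x+1$. Then
\[ \lim_{n\to\infty}\frac{\log H^*(n)}{\log n}=\gamma,\qquad\text{where}\quad\gamma=\frac{\log 2}{\log\theta}=2.4649\ldots.\]
\end{thm}

Recovering points on a line from their distances is known as the turnpike problem, and $H^*(n)$ is the largest number of solutions that an instance can have. Questions of this kind first arose in crystallography \cite{patterson}, where the multiplicity of a point is the weight of an atom. Rosenblatt and Seymour \cite{rs} showed that all homometry on the line comes from reversing factors of a generating polynomial. Write $H(n)$ for the analogue of $H^*(n)$ in which the points must be distinct. In work first announced in 1990, Lemke, Skiena and Smith \cite{lss} used Smyth's theorem on the Mahler measure \cite{smyth} to bound the number of such factors, which gives
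\[ H(n)\leq n^{\gamma/2}\quad\text{and}\quad H^*(n)\leq n^{\gamma}.\]
They also proved that $H(n)\geq \frac12n^{0.8107\ldots}$ for infinitely many $n$. We know of no later improvement to the lower bound, for sets or for multisets. What is new in Theorem \ref{main1} is thus the lower bound, which holds for all large $n$ and meets the upper bound. The exponent of $H(n)$ is not determined here, but we do see that sets and multisets behave quite differently.

\begin{cor} As $n\to\infty$, we have $H^*(n)/H(n)\geq n^{\gamma/2-o(1)}$.\end{cor}

A multiset $A$ of non-negative integers is recorded by the polynomial $F(x)=\sum_{a\in A}x^a$. Its cardinality is $F(1)$, and its differences are recorded by $F(x)F(x^{-1})$. Put $[N]=1+x+\cdots+x^{N-1}$, and
\[ g_+(x)=1-x+x^3,\qquad g_-(x)=1-x^2+x^3=x^3g_+(x^{-1}).\]
Exchanging a factor $g_+(x^a)$ for $g_-(x^a)$ does not affect the differences. For example, $g_+(x)g_+(x^3)[13]$ and $g_-(x)g_+(x^3)[13]$ record the homometric sets
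\[ \{0,4,5,9,12,14,15,16,19,20,21,23,24\},\]
\[ \{0,1,5,9,10,12,15,16,17,19,20,21,24\}.\]
Since $g_\pm(1)=1$, the trinomials add nothing to the cardinality. The whole cost lies in the factor $[13]$, which absorbs their negative terms. Our full result says that this cost can be brought down to about $\theta$ for each trinomial.

\begin{thm}\label{main2} Let $\delta>0$. For all sufficiently large $n$ there are distinct positive integers $a_1,\dots,a_k$, with $k\geq(1-\delta)\log n/\log\theta$, and a polynomial $T\in\Z[x]$ with $T(0)>0$ and $T(1)=n$, such that
\[ T(x)\prod_{i=1}^k g_{\sigma_i}(x^{a_i})\]
has non-negative coefficients for at least half of all $\sigma\in\{+,-\}^k$.
\end{thm}

The idea comes from Craven's paper \cite{craven} on character degrees of symmetric groups. His \emph{enveloping partition} $E(\lambda)$ is made from a large square by adding two copies of $\lambda$ and removing a third. The hook numbers of $E(\lambda)$ depend only on those of $\lambda$, and a slightly asymmetric version of the construction doubles a family of partitions with equal hook numbers. We shall see that this is multiplication by a trinomial with signs $+,-,+$, whose negative term is absorbed on dividing by $1-x$. One such division deals with one trinomial each time the scale is tripled. We show that, for large $s$, division by $(1-x)^s$ deals with almost $s$ trinomials each time the scale is multiplied by $\theta$. As in \cite{craven}, the envelope can then be lengthened to reach every large size.

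The polynomial form of the construction already has a consequence for partitions. Write $p_j(\lambda)$ for the sum of the $j$th powers of the contents of the boxes of $\lambda$.

\begin{thm}\label{main3} For every $m$ there is $c>0$ such that, for all sufficiently large $n$, there are at least $n^c$ partitions of $n$ with the same multiset of hook numbers and the same values of $p_1,\dots,p_m$. On the other hand, only $O(n^{\gamma/4})$ partitions of $n$ can have the same multiset of hook numbers.
\end{thm}

It follows that the largest multiplicity of a generic degree among the unipotent characters of $\mathrm{GL}_n(q)$ lies, for large $n$, between two positive powers of $n$. Craven \cite[Question 3.8]{craven24} asked whether it tends to infinity, and indeed whether it ever exceeds $2$. His conjecture \cite[Conjecture 3.6]{craven24} that arbitrarily many irreducible characters of $S_n$ have the same restriction to a fixed $S_m$, once $n$ is large, also follows.

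\section{Definitions and Preliminaries}\label{defns}

Throughout, $\kappa=\frac12\log\theta$. If $F\in\Z[x]$ and $F(0)\neq0$, its \emph{reverse} is $F^*(x)=x^{\deg F}F(x^{-1})$, and $F$ is \emph{non-reciprocal} if $F^*\neq\pm F$. The \emph{Mahler measure} $M(F)$ is the geometric mean of $|F|$ on the unit circle. It is multiplicative, at least $1$, and at most the Euclidean norm of the sequence of coefficients. Smyth's theorem \cite{smyth} states that $M(F)\geq\theta$ whenever $F$ is irreducible and non-reciprocal. For completeness we include the upper bound, whose proof is that of \cite{lss}.

\begin{lem}\label{upper} Let $F\in\Z[x]$ with $F(0)\neq0$. There are at most $M(F)^\gamma$ polynomials $G\in\Z[x]$ with $G(0)>0$ and $G(x)G(x^{-1})=F(x)F(x^{-1})$. Consequently $H^*(n)\leq n^\gamma$.
\end{lem}
\begin{pf} We have $GG^*=FF^*$. By unique factorization, a prime $p$ of $\Z[x]$ with $p^*=\pm p$ has the same exponent in $G$ as in $F$. For any other prime factor $p$, the exponents of $p$ and $p^*$ have the same sum in $G$ as in $F$. So there are at most $2^r$ choices for $G$, where $r$ is the number of non-reciprocal prime factors of $F$, counted with multiplicity. Smyth's theorem gives $\theta^r\leq M(F)$.

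Given finitely many homometric multisets of $n$ real numbers, choose a homomorphism to $\Z$ from the group generated by all of their points, injective on the finite set of differences of these points. It preserves homometry and non-congruence. We may therefore assume that the multisets consist of integers and have least element $0$, and then $M(F)\leq F(1)=n$.
\end{pf}

The roots of $g_+$ are $-\theta$ and $e^{-\kappa\pm\ii\omega}$, where $\cos\omega=\theta^{3/2}/2$, and the roots of $g_-$ are their inverses. Here $\kappa=0.1405\ldots$ and $\omega=0.703\ldots$; all that we need is
\begin{equation}\label{numerics} \kappa<1/7,\qquad 2/3<\omega<\pi/4.\end{equation}
Both trinomials exceed $1/2$ on $[0,1]$. Neither vanishes on the unit circle, so
\[ \ell(y)=\log|g_+(e^{\ii y})|=\log|g_-(e^{\ii y})|\]
is a smooth, even, $2\pi$-periodic function. Its mean value is $\log\theta$, by Jensen's formula.

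Let us say that a polynomial $Q$ has an \emph{envelope of order $s$} if the power series $Q(x)/(1-x)^s$ has non-negative coefficients. A Laurent polynomial is \emph{alternating} if its non-zero coefficients, read in order, are $1,-1,1,\dots,-1,1$. Its \emph{gaps} are the differences between consecutive exponents, and its \emph{width} is the sum of the gaps. An alternating polynomial has an envelope of order $1$. Clearly a product $f_1f_2$ of alternating Laurent polynomials is alternating if every gap of $f_2$ exceeds the width of $f_1$.

Section \ref{orderone} relates alternating polynomials to partitions and proves Theorem \ref{main3}; the later sections do not depend on it. To obtain an envelope of order $s$ we must show that $|Q(x)/(1-x)^s|$ has a sharp peak on the positive real axis as $x$ goes round a circle. The Sector Lemma of Section \ref{sector} deals with $x$ near the axis, and the Averaging Lemma of Section \ref{averaging} with the rest of the circle. The proof of Theorem \ref{main2} is completed in Sections \ref{prep} and \ref{proof}.

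\section{Envelopes of Order One}\label{orderone}

The \emph{content} $c(b)$ of a box $b$ is its column number minus its row number. For a partition $\lambda$, put
\[ f_\lambda(x)=1+(x-2+x^{-1})\sum_{b\in\lambda}x^{c(b)},\]
and let $\chi$ be the indicator function of $\{\lambda_i-i:i\geq1\}$. By induction on the number of boxes, the coefficient of $x^c$ in $f_\lambda$ is $\chi(c-1)-\chi(c)$. This gives Kerov's bijection \cite{kerov} between partitions and alternating Laurent polynomials $f$ with $f'(1)=0$. The gaps of $f_\lambda$ are the lengths of the straight segments of the rim of $\lambda$, and conjugation replaces $x$ by $x^{-1}$. Counting contents in the enveloping partition built on a $t\times t$ square, we find that
\[ f_{E(\lambda)}(x)=(x^{-t}-1+x^t)f_\lambda(x).\]
The next identity, a form of the standard description of hook numbers as differences, explains why $E$ preserves equality of hook numbers.

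\begin{lem}\label{hooks} With $h$ running over the hook numbers of $\lambda$, we have
\[ f_\lambda(x)f_\lambda(x^{-1})=1+(x-2+x^{-1})\sum_h(x^h+x^{-h}).\]
\end{lem}
\begin{pf} Put $V(d)=\sum_c(\chi(c)-\chi(c+d))^2$, an even function of $d$. For $d>0$, the hooks of length $d$ correspond to the $c$ with $\chi(c)=0$ and $\chi(c+d)=1$, and there are exactly $d$ more values of $c$ with $\chi(c)=1$ and $\chi(c+d)=0$. So $V(d)$ is $|d|$ plus twice the number of hooks of length $|d|$. The coefficient of $x^d$ on the left-hand side is
\[ \sum_c\bigl(\chi(c-1)-\chi(c)\bigr)\bigl(\chi(c+d-1)-\chi(c+d)\bigr)=\frac{V(d+1)-2V(d)+V(d-1)}2,\]
which is the coefficient on the right.
\end{pf}

\begin{proof}[Proof of Theorem \ref{main3}] Split $\{0,\dots,2^{m+2}-1\}$ into two sets $A$ and $B$ according to the parity of the sum of the binary digits. By Prouhet's identity, $A$ and $B$ have the same power sums in degrees $0,\dots,m+1$. Let $\mu$ be the partition with Frobenius symbol $(A\mid B)$. It is not self-conjugate, but it has the same $p_0,\dots,p_m$ as its conjugate, since $1^j+\cdots+a^j$ is a polynomial of degree $j+1$ in $a$. For any $\lambda$, knowing $p_0,\dots,p_m$ is equivalent to knowing $f_\lambda(e^z)=1+|\lambda|z^2+\cdots$ modulo $z^{m+3}$. Hence
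\begin{equation}\label{prouhet} f_\mu(e^z)\equiv f_\mu(e^{-z})\pmod{z^{m+3}}.\end{equation}

Let $t$ be an integer exceeding the width of $f_\mu$. Given $n$, take the largest $k$ such that $R=t^k$ satisfies $n\geq(7+|\mu|)R^2$. Then $n'=n-|\mu|\sum_{i=0}^{k-1}t^{2i}$ is at least $7R^2$, so we can write $n'=Ra+(R+1)b$ with $R\leq b<2R$ and $a\geq b+R$. The partition $\nu=(a^R,b^{R+1})$ has weight $n'$, and all gaps of $f_\nu$ are at least $R$. Consider the $2^k$ products
\[ f_\nu(x)\prod_{i=0}^{k-1}f_\mu(x^{\pm t^i}).\]
The factors with $i<j$ have total width less than $t^j$, so each product is alternating, and corresponds to a partition of $n$. The products are distinct, since the signs can be recovered from the base-$t$ expansions of the exponents after cancelling $f_\nu$ and shifting the least exponent to $0$. The partitions have the same hook numbers by Lemma \ref{hooks}, and the same $p_1,\dots,p_m$ by (\ref{prouhet}). This proves the first assertion.

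A partition of $n$ has at most $\sqrt{2n}$ distinct parts, so $f_\lambda$ has $O(n^{1/2})$ terms and Mahler measure $O(n^{1/4})$. The second assertion now follows from Lemmas \ref{upper} and \ref{hooks}.
\end{proof}

Put $a(\lambda)=\sum(i-1)\lambda_i$. Two unipotent characters of $\mathrm{GL}_n(q)$ have the same generic degree exactly when their partitions have the same hook numbers and the same $a(\lambda)$ (see \cite[Section 2.2]{craven24}). As $2a(\lambda)=\sum_hh-n-p_1(\lambda)$, the statement in the introduction about these degrees is the case $m=1$. For $\pi\in S_m$ and $n\geq m$, the quantity $n(n-1)\cdots(n-m+1)\chi_\lambda(\pi)/\chi_\lambda(1)$, formed from the irreducible character $\chi_\lambda$ of $S_n$, is a fixed polynomial in $n$ and finitely many $p_j(\lambda)$ \cite{ko,cgs}. Together with the hook length formula, this gives the statement about restrictions.

\section{The Sector Lemma}\label{sector}

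We now turn to products of many trinomials, and write $x=e^{-z}$. Suppose that the exponents are spread evenly on a logarithmic scale, and that $g_+$ and $g_-$ are used equally often. The logarithm of the modulus of the product is then modelled by a multiple of
\[ J(z)=\frac12\int_0^\infty\log|G(vz)|\,\frac{dv}{v},\qquad G(\zeta)=g_+(e^{-\zeta})g_-(e^{-\zeta}),\]
where $\Re z>0$. In a sector $|\arg\zeta|\leq\psi_0<\pi/2$, the function $G$ has finitely many zeros, is $1+O(|\zeta|)$ near $0$, and tends to $1$ exponentially at infinity. As the singularities of the integrand are only logarithmic, $J$ is finite and continuous. It depends only on $|\arg z|$.

\begin{thm}[Sector Lemma] If $\Re z>0$, then
\[ J(z)-J(1)\leq\log\theta\cdot\log\frac{|z|}{\Re z}.\]
If $|\arg z|\leq\pi/4$, then $G(z)\neq0$ and $J(z)=J(1)$.
\end{thm}
\begin{pf} The zeros of $G$ in the right half-plane are $\kappa+\ii(\pm\omega+2\pi r)$ and $2\kappa+\ii(\pi+2\pi r)$, for $r\in\Z$. Those in the first quadrant have arguments $\arctan(y_j/\kappa)$, where
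\[ (y_1,y_2,y_3,y_4)=(\omega,\ \pi/2,\ 3\pi/2,\ 2\pi-\omega),\qquad y_{j+4}=y_j+2\pi.\]
All of these arguments exceed $\pi/4$.

Let $0\leq\psi<\pi/2$. If the ray $\arg\zeta=\psi$ contains no zero, then differentiation under the integral shows that $2\frac{d}{d\psi}J(e^{\ii\psi})$ is minus the change in $\arg G$ along the ray from $0$ to $\infty$. Since $G$ is positive on the real axis, the argument principle identifies this with $2\pi$ times the number of zeros in the sector $0<\arg\zeta<\psi$. Integrating, we get
\[ J(e^{\ii\psi})-J(1)=\pi\sum_{j\geq1}\phi(y_j),\qquad \phi(y)=\max\{0,\psi-\arctan(y/\kappa)\}.\]
This proves the second assertion. As $\int_0^\infty\phi=\kappa\log\sec\psi$, the first is equivalent to
\begin{equation}\label{quadrature} \frac\pi2\sum_{j\geq1}\phi(y_j)\leq\int_0^\infty\phi(y)\,dy.\end{equation}

The function $\phi$ is convex and non-increasing on $[0,\infty)$, and $y_j\geq(j-1)\pi/2$ for $j\geq2$. Hence $\frac\pi2\phi(y_j)$ is at most the integral of $\phi$ over the interval of length $\pi/2$ centred at $(j-1)\pi/2$. The terms with $j\geq2$ therefore contribute at most $\int_{\pi/4}^\infty\phi$.

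For the first term we may assume that $\phi(\omega)>0$. We have $\phi(\omega)\leq\arctan(\kappa/\omega)\leq\kappa/\omega$, so (\ref{numerics}) gives
\[ \Bigl(\frac\pi2-\omega\Bigr)\phi(\omega)\leq\Bigl(\frac{3\pi}4-1\Bigr)\kappa<\kappa\log\frac{14}3<\frac\kappa2\log\Bigl(1+\frac{\omega^2}{\kappa^2}\Bigr)=\int_0^\omega\bigl(\phi(y)-\phi(\omega)\bigr)dy.\]
Thus $\frac\pi2\phi(\omega)\leq\int_0^{\pi/4}\phi$, and (\ref{quadrature}) follows.
\end{pf}

\section{The Averaging Lemma}\label{averaging}

Our exponents have to be integers, and this causes trouble near roots of unity of small order. At a primitive cube root of unity, for instance, $|g_\pm|=\sqrt7$, which is much larger than $\theta$. We avoid the trouble by making the exponents divisible by varying powers of a factorial.

From now on $\varepsilon\in(0,1)$ is fixed. Choose $P\geq3$ and real numbers $c_1,\dots,c_P$ such that
\begin{equation}\label{fourier} \ell(y)\leq\log\theta+\frac\varepsilon2+\sum_{p=1}^Pc_p\cos py\end{equation}
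for all $y$; a partial sum of the Fourier series will do. Put $D=P!$, choose an integer $I\geq2\varepsilon^{-1}\log3$, and let $\mathcal D=\{1,D,\dots,D^{I-1}\}$.

Let $L$ be a large integer. The symbols $O$ and $o$ refer to $L\to\infty$. They may depend on $\varepsilon$, but are uniform in all other variables unless we say otherwise. Define
\[ w(t)=\max\Bigl\{0,\min\Bigl\{1,\frac{t-L}L,\frac{L^2-t}L\Bigr\}\Bigr\},\qquad a(t,d)=d\lceil e^t/d\rceil\quad(d\in\mathcal D).\]
The weight $w$ is supported on $[L,L^2]$, has integral $L^2-2L$, and has Lipschitz constant $1/L$. On its support, $e^t\leq a(t,d)\leq e^t+D^I\leq2e^t$.

For $\Re\zeta\geq0$, put $h_\pm(\zeta)=\log\max\{|g_\pm(e^{-\zeta})|,1/L\}$. The derivative of $g_\pm(e^{-\zeta})$ has modulus at most $5$ in this half-plane. So $h_\pm$ has Lipschitz constant $5L$, takes values in $[-\log L,\log3]$, and satisfies
\begin{equation}\label{hbounds} h_\pm(\zeta)\leq5|\zeta|,\qquad h_\pm(\zeta)\leq2e^{-\Re\zeta},\qquad h_\pm(\zeta)\leq\ell(\Im\zeta)+O(\Re\zeta).\end{equation}
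Also $h_\pm(\zeta)=O(|\zeta|)$ for $|\zeta|\leq1/10$, and $h_\pm(\zeta)=O(e^{-\Re\zeta})$ for $\Re\zeta\geq2$. Writing $h=(h_++h_-)/2$, the average that we have to estimate is
\[ A(z)=\frac1I\sum_{d\in\mathcal D}\int w(t)\,h\bigl(a(t,d)z\bigr)\,dt.\]

\begin{lem}\label{narrow} Fix $K\geq1$. Uniformly for $u=\Re z>0$ and $|z|\leq Ku$, we have
\[ A(z)=w(-\log u)J(z)+o(1).\]
\end{lem}
\begin{pf} Fix a small $\eta>0$, and compare $A(z)$ with $w(-\log u)\int h(e^tz)\,dt$. The $t$ with $e^tu\notin[\eta,1/\eta]$ contribute $O(K\eta+e^{-1/\eta})$ to each. The other $t$ form an interval of length $2\log(1/\eta)$. If it meets the support of $w$, then $|z|\leq Ke^{-L}/\eta$, so replacing $a(t,d)$ by $e^t$ changes $h$ by at most $5LD^I|z|=o(1)$. Replacing $w(t)$ by $w(-\log u)$ then changes the integrand by at most $L^{-1}\log(1/\eta)\log L=o(1)$. As $\eta$ is arbitrary, the two expressions differ by $o(1)$.

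Finally, $\int h(e^tz)\,dt$ is a continuous function of $\arg z$ that decreases to $J(z)$ as $L\to\infty$. By Dini's theorem the convergence is uniform for $|z|\leq Ku$.
\end{pf}

\begin{lem}\label{wide} If $z=u+\ii y$ with $u>0$, then
\[ A(z)\leq(\log\theta+\varepsilon)\log(|z|/u)+O(1).\]
\end{lem}
\begin{pf} Let $U$ be the interval $[-\log|z|,-\log u]$, whose length is $|U|=\log(|z|/u)$. Use the first bound in (\ref{hbounds}) to the left of $U$, the second to the right of $U$, and the third on $U$. This gives
\[ A(z)\leq\frac1I\sum_{d\in\mathcal D}B_d+O(1),\qquad B_d=\int_Uw(t)\,\ell\bigl(a(t,d)y\bigr)\,dt.\]

Put $\alpha_d=dy/2\pi$. Call $d$ \emph{exceptional} if $\alpha_d$ is within $D^{-I-1}$ of a rational number that has denominator at most $P$ and is not an integer. If $d$ is exceptional and $d'>d$, then $\alpha_{d'}$ is within $D^{-2}$ of an integer, and so $d'$ is not exceptional, because $2D^{-2}<1/P$. There is therefore at most one exceptional $d$, and its contribution $B_d/I$ is at most $|U|(\log3)/I\leq\varepsilon|U|/2$.

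Suppose that $d$ is not exceptional. Write $\|\cdot\|$ for the distance to the nearest integer, put $\xi=\|\alpha_d\|$, and substitute $v=e^t/d$. Then $v\geq1$ on the support of $w$, and
\[ \ell\bigl(a(t,d)y\bigr)=\ell(2\pi\lceil v\rceil\xi)\leq20\pi v\xi.\]
So the range $v\xi\leq1$ contributes at most $O(1)$ to $B_d$. What remains, if anything, is an interval on which $v\geq1/\xi$, and there we apply (\ref{fourier}). For $1\leq p\leq P$ we have $\|p\xi\|\geq\min\{\xi,D^{-I-1}\}$, so summing a geometric series shows that the integral of $\cos(2\pi p\lceil v\rceil\xi)$ over any interval is $O(1/\xi)$. The function $w(\log d+\log v)/v$ has supremum and total variation $O(\xi)$ on $v\geq1/\xi$. Integration by parts now shows that each cosine contributes $O(1)$. Hence $B_d\leq(\log\theta+\varepsilon/2)|U|+O(1)$, and the lemma follows.
\end{pf}

The bounded error in Lemma \ref{wide} would be fatal when $|z|/u$ is small, and this is where the Sector Lemma is needed.

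\begin{thm}[Averaging Lemma] Let $u>0$.
\begin{enumerate}
\item If $\Re z=u$, then $A(z)-A(u)\leq(\log\theta+2\varepsilon)\log(|z|/u)+o(1)$.
\item If $|z-u|\leq u/2$, then $A(z)-A(u)=o(1)$.
\end{enumerate}
\end{thm}
\begin{pf} By Lemma \ref{narrow}, $A(u)=O(1)$. So Lemma \ref{wide} proves the first part for $|z|\geq Ku$, where $K$ depends only on $\varepsilon$. For $|z|\leq Ku$, Lemma \ref{narrow} gives
\[ A(z)-A(u)=w(-\log u)\bigl(J(z)-J(1)\bigr)+o(1),\]
and we apply the Sector Lemma and the fact that $0\leq w\leq1$. In the second part $|\arg z|\leq\pi/6$, so $J(z)=J(1)$, while $w(-\log\Re z)=w(-\log u)+O(1/L)$. Lemma \ref{narrow} again gives the result.
\end{pf}

\section{Preparing for the Proof: Choosing the Exponents}\label{prep}

We now pass from the average to actual products. Put
\[ \rho=L^7,\qquad k=\rho(L^2-2L),\qquad s=\lceil\rho(\log\theta+3\varepsilon)\rceil,\qquad X=2e^{L^2},\]
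and let $\beta=\varepsilon/(\log\theta+3\varepsilon)$, so that $\rho(\log\theta+2\varepsilon)\leq(1-\beta)s$. Given positive integers $a_1,\dots,a_k$ and $\sigma\in\{+,-\}^k$, write
\[ Q_\sigma(x)=\prod_{i=1}^kg_{\sigma_i}(x^{a_i}).\]
Then $Q_\sigma(1)=1$, and the reverse of $Q_\sigma$ is $Q_{-\sigma}$.

\begin{prop}\label{flat} For all large $L$ there are distinct integers $a_1,\dots,a_k$ in $[e^L,X]$, and a set $\Sigma=-\Sigma$ of at least $2^{k-1}$ sign vectors, such that the following hold for all $\sigma\in\Sigma$ and $0<u\leq1$:
\begin{align}
\log\frac{|Q_\sigma(e^{-z})|}{Q_\sigma(e^{-u})}&\leq(1-\beta)s\log\frac{|z|}u+o(s)&&\text{if }\Re z=u,\ |\Im z|\leq\pi;\label{global}\\
\log\frac{|Q_\sigma(e^{-z})|}{Q_\sigma(e^{-u})}&\leq o(s)&&\text{if }|z-u|\leq u/2.\label{local}
\end{align}
\end{prop}
\begin{pf} For $1\leq i\leq k$, choose $t_i$ with density $w/(L^2-2L)$, choose $d_i$ uniformly from $\mathcal D$, and choose $\sigma_i$ uniformly from $\{+,-\}$, all independently. Put $a_i=a(t_i,d_i)$. Any given value is taken by $a_i$ with probability $O(e^{-L})$, so the $a_i$ are distinct with probability $1-o(1)$.

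The sum $S(z)=\sum_ih_{\sigma_i}(a_iz)$ has expectation $\rho A(z)$. Its terms are independent and lie in an interval of length $\log3L$, so Hoeffding's inequality \cite{hoeffding} gives
\[ \Pr\bigl(|S(z)-\rho A(z)|>\rho/L\bigr)\leq2\exp\Bigl(-\frac{2\rho^2}{kL^2(\log3L)^2}\Bigr)\leq2\exp\Bigl(-\frac{2L^3}{(\log3L)^2}\Bigr).\]
Apply this at the $O(e^{4L^2})$ points of a grid of mesh $e^{-2L^2}$ in the rectangle $0\leq\Re z\leq2$, $|\Im z|\leq\pi$. Both $S$ and $\rho A$ have Lipschitz constant $5LkX=o(e^{2L^2})$. Therefore, with probability $1-o(1)$, we have $|S-\rho A|\leq2\rho/L$ on the whole rectangle. The same holds with $-\sigma$ in place of $\sigma$.

We can thus fix distinct $a_i$ for which at least half of all $\sigma$ have the property that this estimate holds for both $\sigma$ and $-\sigma$. Let $\Sigma$ consist of these $\sigma$. Now $\log|Q_\sigma(e^{-z})|\leq S(z)$, with equality for positive real $z$, and so (\ref{global}) and (\ref{local}) follow from the Averaging Lemma.
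\end{pf}

\section{The Enveloping Polynomial: The Proof of Theorem \ref{main2}}\label{proof}

Keep the $a_i$ and $\Sigma$ of Proposition \ref{flat}, and put $N=\lceil e^{L^2+3L}\rceil$. The \emph{enveloping polynomials} are
\[ T_r=[N]^{s-r}[N+1]^r,\qquad 0\leq r\leq s.\]
Each agrees with $(1-x)^{-s}$ modulo $x^N$. They take the place of the square in the enveloping partition.

\begin{thm}\label{envelope} If $L$ is sufficiently large, then $Q_\sigma T_r$ has non-negative coefficients for all $\sigma\in\Sigma$ and $0\leq r\leq s$.
\end{thm}

Before proving this, we show how it yields Theorems \ref{main2} and \ref{main1}. Every integer $n\geq sN(N+1)^s$ is a non-negative integer combination of the numbers $T_r(1)=N^{s-r}(N+1)^r$. This is clear for $s=0$. In general, choose $0\leq b<N$ with $n\equiv b\pmod N$, and apply induction to $(n-b(N+1)^s)/N$, which is at least $(s-1)N(N+1)^{s-1}$. The corresponding combination $T$ of the $T_r$ has $T(0)>0$ and $T(1)=n$, and $Q_\sigma T$ has non-negative coefficients for all $\sigma\in\Sigma$.

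The threshold $n_L=sN(N+1)^s$ satisfies $\log n_L\sim(\log\theta+3\varepsilon)L^9$, and $k\sim L^9$. Given a large $n$, take the largest $L$ with $n_L\leq n$. Then
\[ k=(1+o(1))\frac{\log n}{\log\theta+3\varepsilon},\]
and Theorem \ref{main2} follows on taking $\varepsilon$ small.

The polynomials $Q_\sigma T$ record homometric multisets of $n$ integers, each with least element $0$. They are distinct. Indeed, let $a$ be the least $a_i$ at which two sign vectors differ; after cancelling $T$ and the factors where the signs agree, the coefficient of $x^a$ is $-1$ in one product and $0$ in the other. A congruence class contains at most two multisets with least element $0$, so $H^*(n)\geq2^{k-2}\geq\frac14n^{(1-\delta)\gamma}$. With Lemma \ref{upper}, this proves Theorem \ref{main1}.

\medskip

Theorem \ref{envelope} will be proved in two lemmas, one for the coefficients near the ends and one for those in the middle. Fix $\sigma\in\Sigma$ and $r$, and write $Q=Q_\sigma$ and $T=T_r$. We assume throughout that $L$ is large.

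\begin{lem}\label{ends} The polynomial $Q$ has an envelope of order $s$.\end{lem}
\begin{pf} Write $\Phi(z)=Q(e^{-z})(1-e^{-z})^{-s}=\sum_jb_je^{-jz}$. If $j<e^L$, then $b_j=\binom{j+s-1}{j}>0$, since all $a_i$ are at least $e^L$. So let $j\geq e^L$.

For real $u>0$, the derivative of $\log g_\pm(e^{-au})$ has modulus at most $10ae^{-au}\leq10/u$. Hence $-\Phi'(u)/\Phi(u)\leq(s+10k)/u$, which is less than $j$ at $u=e^{-L/2}$. As $Q(1)=1$, the function $-\Phi'(u)/\Phi(u)$ tends to infinity as $u\to0$. We may therefore choose $0<u<e^{-L/2}$ with $-\Phi'(u)/\Phi(u)=j$. By Cauchy's formula,
\[ b_j=\frac{ue^{ju}\Phi(u)}{2\pi}\int_{-\pi/u}^{\pi/u}\Psi(\tau)\,d\tau,\qquad\Psi(\tau)=\frac{\Phi(u+\ii u\tau)}{\Phi(u)}e^{\ii ju\tau},\]
and we must show that the integral is positive.

By the Sector Lemma, $Q(e^{-z})$ has no zeros in the disc $|z-u|\leq u/2$. So $\log\bigl(Q(e^{-z})/Q(e^{-u})\bigr)$ has a holomorphic branch there that vanishes at $u$. By (\ref{local}) and the Borel--Carath\'eodory inequality, its modulus is $o(s)$ for $|z-u|\leq u/4$. In the same disc, $s\log\bigl(z/(1-e^{-z})\bigr)=O(su)=o(s)$. Thus
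\[ \log\frac{\Phi(u+u\zeta)}{\Phi(u)}=-s\log(1+\zeta)+R(\zeta),\]
where $R(0)=0$, and $R$ is holomorphic and $o(s)$ for $|\zeta|\leq1/4$. The choice of $u$ removes the linear term from $\log\Psi$, so Cauchy's estimates give
\[ \log\Psi(\tau)=-(1+o(1))s\tau^2/2+O(s|\tau|^3)\qquad(|\tau|\leq1/8).\]
There is then a constant $\tau_0>0$ such that $|\Psi(\tau)|\leq e^{-s\tau^2/4}$ for $|\tau|\leq\tau_0$. Using the expansion for $|\tau|\leq s^{-2/5}$ and this bound elsewhere, we obtain
\[ \int_{-\tau_0}^{\tau_0}\Psi(\tau)\,d\tau=(1+o(1))\sqrt{2\pi/s}.\]

Now let $\tau_0\leq|\tau|\leq\pi/u$, and put $y=u\tau$ and $z=u+\ii y$. The ratio
\[ \frac{|1-e^{-z}|}{1-e^{-u}}=\Bigl(1+\frac{\sin^2(y/2)}{\sinh^2(u/2)}\Bigr)^{1/2}\]
is $(1+o(1))|z|/u$ if $|y|\leq\sqrt u$. Otherwise it is at least $|z|/2u$, and $|z|/u\geq e^{L/4}$. In both cases its logarithm is at least $(1-o(1))\log(|z|/u)$, because $|z|/u=(1+\tau^2)^{1/2}$ is bounded away from $1$. Combining this with (\ref{global}) gives $|\Psi(\tau)|\leq(1+\tau^2)^{-\beta s/4}$. The integral over this range is therefore exponentially small in $s$, and so $b_j>0$.
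\end{pf}

\begin{lem}\label{middle} If $N\leq j\leq\deg T-N$, then the coefficient of $x^j$ in $QT$ is positive.\end{lem}
\begin{pf} Write $T=\sum t_ix^i$. The sequence $(t_i)$ is symmetric, and it is log-concave, being a convolution of positive log-concave sequences. Also
\[ t_{N-1}/t_{N-2}=1+(s-1)/(N-1)\leq e^{s/N}.\]
It follows that $u=\log(t_j/t_{j-1})$ satisfies $|u|\leq s/N$, and that $t_ie^{-iu}$ is largest at $i=j$. Hence $t_je^{-ju}\geq T(e^{-u})/(sN+1)$. By Cauchy's formula applied to $(Q-1)T$, it is enough to prove that, with $z=u+\ii y$,
\begin{equation}\label{target} \int_{-\pi}^\pi|Q(e^{-z})-1|\,\frac{|T(e^{-z})|}{T(e^{-u})}\,dy=o\Bigl(\frac1{sN}\Bigr).\end{equation}
Recall that $k$ and $s$ are bounded by powers of $L$, and that $X/N\leq2e^{-3L}$.

If $|y|\leq e^L/N$, then each factor of $Q(e^{-z})$ is $1+O(e^{-2L})$, so the integrand is $O(ke^{-2L})$. This range contributes $O(ke^{-L}/N)$, which is small enough.

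Suppose that $e^L/N\leq|y|\leq\pi$, and put $u_0=1/(kX)$, so that $|u|\leq u_0$. Since $g_\pm$ has no zeros on the unit circle, replacing $u$ by $u_0$ multiplies each factor of $Q(e^{-z})$ by $1+O(1/k)$. Moreover $Q(e^{-u_0})\leq1$. Applying (\ref{global}) at $u_0$, we get
\[ |Q(e^{-z})-1|\leq\bigl(2(1+kX|y|)\bigr)^s.\]
Next take one of the $s$ factors $\sum_me^{-mz}$ of $T(e^{-z})$, and let $C$ be the largest of the monotone weights $e^{-mu}$. By partial summation its modulus is at most $\pi C/|y|$, while its value at $z=u$ is at least $C\sum_{m<N}e^{-ms/N}\geq CN/2s$. The integrand in (\ref{target}) is therefore at most
\[ \Bigl(\frac{4\pi s(1+kX|y|)}{N|y|}\Bigr)^s\leq\bigl(4\pi s(e^{-L}+2ke^{-3L})\bigr)^s\leq e^{-s}.\]
As $s\geq L^7/4$ and $\log(sN)=O(L^2)$, this proves (\ref{target}).
\end{pf}

Since $T\equiv(1-x)^{-s}$ modulo $x^N$, Lemmas \ref{ends} and \ref{middle} show that the coefficient of $x^j$ in $Q_\sigma T$ is non-negative for all $j\leq\deg T-N$. This includes every $j\leq\frac12\deg(Q_\sigma T)$, because $\deg Q_\sigma\leq3kX\leq N$ and $\deg T\geq3N$. The reverse of $Q_\sigma T$ is $Q_{-\sigma}T$, and $-\sigma\in\Sigma$, so the remaining coefficients are non-negative too. This proves Theorem \ref{envelope}, and with it Theorems \ref{main2} and \ref{main1}.

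\section*{Acknowledgements}

The plan of enveloping, doubling and then adjusting the size is Craven's \cite{craven}. Reversal of factors, including factors with negative coefficients, is due to Rosenblatt and Seymour \cite{rs}, and the use of Smyth's theorem to Lemke, Skiena and Smith \cite{lss}. Deducing positivity of coefficients from a peak on the positive axis, as in Lemma \ref{ends}, is the classical saddle-point method; it was applied to large powers of a fixed polynomial by De Angelis \cite{deangelis} and by Bergweiler and Eremenko \cite{be}.

\end{document}
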